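\documentclass[10pt,reqno]{amsproc}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\sc Definition}
\theoremstyle{remark}
\newtheorem{ques}[thm]{\it Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\PSU}{\mathrm{PSU}(2)}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ad}{Ad}
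\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A parity proof of non-uniqueness]{A parity proof of the non-uniqueness of cone spherical metrics on compact Riemann surfaces of positive genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30F45; Secondary 14H60}
\keywords{cone spherical metric, ramification divisor map, Wronskian, mod two degree}

\begin{abstract}
A cone spherical metric is a conformal metric of curvature one with finitely many conical points. Let $D$ be an effective divisor on a compact Riemann surface of genus $g>0$. We give short proofs of the following theorems of Feng, Song and Xu, each in a slightly stronger form.
\begin{itemize}
\item[(1)] If $\deg D$ is odd and exceeds $2g$, then two distinct irreducible metrics represent the same divisor in $|D|$.
\item[(2)] If $\deg D$ is even and at least $6g-2$, then nontrivial reducible metrics represent all members of an arcwise connected Borel subset of $|D|$ of Hausdorff dimension at least $\deg D-4g+2$.
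\item[(3)] If $g=1$ and $\deg D=2$, then there is such a subset of dimension two.
\end{itemize}
The first statement holds because a Wronskian map between two closed manifolds has even degree. The proof uses neither the Narasimhan--Seshadri theorem nor any existence theorem for the Liouville equation.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a compact Riemann surface of genus $g>0$, with canonical bundle $K_X$ and universal cover $\Xt$. The purpose of this paper is to simplify the proofs of the main results of Feng--Song--Xu \cite{FSX} on cone spherical metrics on $X$. We first recall the setting and the earlier work, and then state the results.

\subsection{Background of cone spherical metrics}

Let $D=\sum\beta_jp_j$ be an effective divisor on $X$. A conformal metric of curvature one on $X\setminus\supp D$ is a \emph{cone spherical metric representing} $D$ if near each $p_j$ it equals $|z|^{2\beta_j}|\dd z|^2$ times a positive continuous function. On $\Xt$ such a metric has the form
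\[
f^*\dd s_0^2=\frac{4|\dd f|^2}{(1+|f|^2)^2},
\]
where $f$ is a meromorphic function whose ramification divisor is the pullback of $D$. This \emph{developing map} is unique up to composition with $\PSU$, so its monodromy lies in $\PSU$; see \cite[\S\S2--3]{CWWX}. The metric is \emph{reducible} if $f$ can be chosen with monodromy in $\mathrm U(1)$, and \emph{irreducible} if it cannot. A reducible metric is \emph{trivial} if its monodromy is trivial.

Troyanov \cite{Tro} proved existence of cone spherical metrics in the subcritical range. Bartolucci--De Marchis--Malchiodi \cite{BDM} went beyond that range by a min-max argument. Their theorem provides a metric for every effective divisor of odd degree greater than $2g-2$. Chen--Lin \cite{CL} counted solutions with signs by means of sharp blow-up estimates. On the algebraic side, Li--Song--Xu \cite{LSX} used the Narasimhan--Seshadri theorem \cite{NS65} to attach an irreducible metric to each stable extension of two line bundles. This gives a \emph{ramification divisor map} from a space of stable extensions to $|D|$.

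The proof of non-uniqueness in \cite{FSX} combines these results. The ramification divisor map is surjective by \cite{BDM}, and its domain is noncompact by the work of Lange--Narasimhan \cite{LN}. By invariance of domain it cannot be injective. The reducible case is treated there through a study of strictly polystable extensions.

\subsection{Main results}

The first theorem concerns irreducible metrics. Its first assertion is \cite[Theorem 1.1]{FSX}.

\begin{thm}\label{thm:irr}
Let $D$ be an effective divisor on $X$ of odd degree greater than $2g$. Then some $D'\in|D|$ with $D'\ne D$ is represented by two distinct irreducible cone spherical metrics. Moreover, the number of cone spherical metrics representing a divisor in $|D|$ is finite and even for almost every such divisor.
\end{thm}

We describe a metric by a unitary representation together with a holomorphic section of the associated rank two bundle. Its divisor is then the zero divisor of a Wronskian. If the section is allowed to have zeros, these data form a closed manifold of the same dimension as $|D|$. The Wronskian is quadratic in the section, and this forces the map to $|D|$ to have even degree as soon as $\dim|D|\ge g$. Surjectivity is never needed, and neither are stability, Hermitian--Einstein metrics or secant varieties. The tools are the Riemann--Roch theorem, Montel's theorem, the implicit function theorem and elementary topology of manifolds.

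The next two theorems concern reducible metrics. Together they contain \cite[Theorems 1.2 and 1.3]{FSX}.

\begin{thm}\label{thm:red}
Let $D$ be an effective divisor on $X$ of even degree at least $6g-2$. Then some member of $|D|$ is represented by a nontrivial reducible metric. For any $D'\in|D|$ the following hold.
\begin{itemize}
\item If a nontrivial reducible metric represents $D'$, then $D'$ lies in an arcwise connected Borel subset of $|D|$ of Hausdorff dimension at least $\deg D-4g+2$. Each member of this subset is represented by a family of nontrivial reducible metrics with one real parameter.
\item If a trivial reducible metric represents $D'$, then $D'$ lies in an arcwise connected Borel subset of $|D|$ of Hausdorff dimension at least $\deg D-4g$. Each member of this subset is represented by a family of trivial reducible metrics with three real parameters.
\end{itemize}
\end{thm}

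\begin{thm}\label{thm:ell}
Let $g=1$ and let $D$ be effective of degree two. The members of $|D|$ represented by reducible metrics form an arcwise connected Borel set with nonempty interior, hence of Hausdorff dimension two. All these metrics are nontrivial, and they occur in families with one real parameter.
\end{thm}

Theorem \ref{thm:red} gives at once the following, which is stated for generic $D$ in \cite[Corollary 1.4]{FSX}.

\begin{cor}
For every effective $D$ of even degree at least $6g-2$, the system $|D|$ contains an arcwise connected Borel set of Hausdorff dimension at least $\deg D-4g+2$ whose members are represented by one-parameter families of nontrivial reducible metrics.
\end{cor}

Several of the ideas below have earlier sources. Under the Narasimhan--Seshadri correspondence, our closed manifold is a moduli space of stable pairs in the sense of Bradlow--Daskalopoulos \cite{BD} and Thaddeus \cite{Tha}. Deforming a unitary representation by the periods of a holomorphic form goes back to \cite{NS64}. The vanishing behind Proposition \ref{prop:even} corresponds to the relation $\alpha^g\equiv0\pmod 2$ on the moduli space of stable bundles, which Scaduto--Stoffregen \cite{SS} obtained by computing intersection pairings. We prove what we need by a Lusternik--Schnirelmann covering argument, in the spirit of Weitsman's use of holonomies \cite{Wei}. None of the results of these papers is assumed.

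\subsection{Outline}

Section 2 constructs the ramification divisor map on a closed manifold. Section 3 shows that its degree is even and deduces Theorem \ref{thm:irr}. Section 4, which is independent of these two, proves Theorems \ref{thm:red} and \ref{thm:ell}. Section 5 contains a consequence and a question.

\section{Ramification divisor map}

In this section $M$ is a line bundle on $X$ of odd degree $d\ge1$. We put $N=\dim|K_X\otimes M|=d+g-2$.

\subsection{Pairs and their Wronskians}

Let $\Gamma$ be the free group on $a_1,b_1,\dots,a_g,b_g$ and let $r=\prod_i[a_i,b_i]$. The group $\Gamma$ acts on $\Xt$ through its quotient $\pi_1(X)$. Trivializing $M$ on $\Xt$ gives a factor of automorphy $m(\gamma,z)$. Choose holomorphic square roots of $m$ on the $2g$ generators. They extend to a factor of automorphy $j$ of $\Gamma$ with $j^2=m$. Since $m(r,\cdot)=1$, we have $j(r,\cdot)=\pm1$. The plus sign would make $j$ define a square root of $M$, which is impossible as $d$ is odd. Thus $j(r,\cdot)=-1$. Put
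\[
R=\{\rho\in\operatorname{Hom}(\Gamma,\SU):\rho(r)=-I\}.
\]
For $\rho\in R$ the factor $j\rho$ descends to $\pi_1(X)$ and defines a rank two bundle $E_\rho$ with determinant $M$. Since $\rho(r)\ne I$,
\begin{equation}\label{eq:noncomm}
\text{$\rho(a_i)$ and $\rho(b_i)$ fail to commute for at least one $i\in\{1,\dots,g\}$.}
\end{equation}
In particular $\rho$ preserves no line in $\C^2$.

\begin{defn}
A \emph{pair} $(\rho,\phi)$ for $M$ consists of $\rho\in R$ and a nonzero holomorphic section of $E_\rho$, that is, a nonzero holomorphic map $\phi=(\phi_1,\phi_2)^{\mathsf T}\colon\Xt\to\C^2$ with
\begin{equation}\label{eq:aut}
\phi(\gamma z)=j(\gamma,z)\,\rho(\gamma)\,\phi(z)\qquad(\gamma\in\Gamma).
\end{equation}
Its \emph{Wronskian} is $W(\phi)=\phi_2\,\dd\phi_1-\phi_1\,\dd\phi_2\in H^0(X,K_X\otimes M)$.
\end{defn}

The choice of $j$ is immaterial: another choice multiplies $\rho$ by a character with values $\pm1$ and $\phi$ by a function without zeros. The span of the values of $\phi$ is $\rho$-invariant, so it is all of $\C^2$. Hence $W(\phi)\ne0$, and $\phi$ determines $\rho$. For the same reason the group $\C^*\cdot\SU=\mathbb R_{>0}\times\mathrm U(2)$ acts freely on the set $\mathcal P$ of pairs by $A\cdot(\rho,\phi)=(A\rho A^{-1},A\phi)$. Let $\NN$ be the quotient, and let $\NN^\circ\subset\NN$ be the subset where $\phi$ has no zeros. As $W(A\phi)=\det A\cdot W(\phi)$, we obtain the \emph{ramification divisor map}
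\[
\RR\colon\NN\to|K_X\otimes M|,\qquad[\rho,\phi]\mapsto\Div W(\phi).
\]

\begin{lem}\label{lem:dict}
The assignment $[\rho,\phi]\mapsto4|W(\phi)|^2/|\phi|^4$ is a bijection from $\NN^\circ$ to the set of cone spherical metrics representing members of $|K_X\otimes M|$. The metric attached to $[\rho,\phi]$ is irreducible and represents $\RR[\rho,\phi]$.
\end{lem}

\begin{proof}
The metric is $f^*\dd s_0^2$ with $f=\phi_1/\phi_2$. It descends to $X$ by \eqref{eq:aut}, and it visibly represents $\Div W(\phi)$. It is irreducible because $\rho$ preserves no line.

Conversely, let $f$ develop a metric representing $\Div q$, where $0\ne q\in H^0(X,K_X\otimes M)$. The function $q/\dd f$ on $\Xt$ is holomorphic, and its zero divisor is twice the polar divisor of $f$. So $\phi=\sqrt{q/\dd f}\,(f,1)^{\mathsf T}$ is holomorphic and has no zeros. Up to sign it is the only solution of $\phi_1/\phi_2=f$, $W(\phi)=q$. If $A\in\SU$ lifts the monodromy of $f$ along a generator $\gamma$, then $\phi\circ\gamma$ and $j(\gamma,\cdot)A\phi$ have the same ratio of components and the same Wronskian. They therefore agree up to sign, and one of the choices $\rho(\gamma)=\pm A$ gives \eqref{eq:aut}. Taking $\gamma=r$ in \eqref{eq:aut} shows that $\rho(r)=-I$, because $f$ is nonconstant. The metric determines $f$ up to $\PSU$ and $q$ up to a scalar, so it determines $[\rho,\phi]$.
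\end{proof}

\subsection{The manifold of pairs}

Up to translations, the differential of the commutator map of $\SU$ at $(A,B)$ has image $\im(1-\Ad A)+\im(1-\Ad B)$. If $A$ and $B$ do not commute, this is a sum of two distinct planes in $\mathfrak{su}(2)\cong\mathbb R^3$. By \eqref{eq:noncomm}, the set $R$ is thus a regular level set in $\SU^{2g}$, and so a compact manifold of dimension $6g-3$. Its tangent vectors $c=\dot\rho\rho^{-1}$ at $\rho$ are exactly the maps $c\colon\Gamma\to\mathfrak{su}(2)$ with
\[
c(\gamma\delta)=c(\gamma)+\rho(\gamma)c(\delta)\rho(\gamma)^{-1},\qquad c(r)=0.
\]

The bundles $E_\rho$ form a smooth family over $R$. Hence the couples $(\rho,\phi)$, with $\phi$ a nonzero section of $E_\rho$ of Sobolev class $L^4_1\subset C^0$, form a Banach manifold. In it $\mathcal P$ is cut out by the smooth equation $\db\phi=0$, whose left side is of class $L^4$. Differentiating \eqref{eq:aut}, we see that the tangent space of this Banach manifold at a pair $(\rho,\phi)$ consists of all $(c,\dot\phi)$, with $c\in T_\rho R$ and $\dot\phi\colon\Xt\to\C^2$ locally in $L^4_1$, such that
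\begin{equation}\label{eq:tan}
\dot\phi(\gamma z)=j(\gamma,z)\rho(\gamma)\dot\phi(z)+c(\gamma)\phi(\gamma z).
\end{equation}
The linearized equation is $\db\dot\phi=0$. By Riemann--Roch, the operator $(c,\dot\phi)\mapsto\db\dot\phi$ is Fredholm of real index
\begin{equation}\label{eq:index}
(6g-3)+2(d+2-2g)=2N+5.
\end{equation}
By \eqref{eq:tan}, at a zero $p$ of $\phi$ the value $\dot\phi(p)$ is a well defined vector in the fibre $E_{\rho,p}$.

\begin{lem}\label{lem:trans}
Let $(\rho,\phi)$ be a pair, and let $Z\subset X$ be the possibly empty set of zeros of $\phi$. Then the map
\[
(c,\dot\phi)\longmapsto(\db\dot\phi,\dot\phi|_Z)\in L^4(\overline K_X\otimes E_\rho)\oplus\bigoplus_{p\in Z}E_{\rho,p}
\]
is surjective.
\end{lem}

\begin{proof}
The map is Fredholm, so it suffices to show that a real functional annihilating its image is zero. Write such a functional as
\begin{equation}\label{eq:functional}
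\operatorname{Re}\Big(\int_X\psi\wedge\db\dot\phi+\sum_{p\in Z}v_p\big(\dot\phi(p)\big)\Big),\qquad\psi\in L^{4/3}(K_X\otimes E_\rho^*),\quad v_p\in E_{\rho,p}^*.
\end{equation}
Testing with $c=0$ shows that $\db\psi$ is a combination of Dirac masses on $Z$. So $\psi$ is holomorphic apart from at most simple poles on $Z$. View $\psi$ as a row vector of $1$-forms on $\Xt$. The $2\times2$ matrix $\phi\psi$ is then holomorphic everywhere, and its trace-free part $\Phi$ satisfies $\gamma^*\Phi=\rho(\gamma)\Phi\rho(\gamma)^{-1}$.

Let $H\colon\Xt\to\mathfrak{su}(2)$ be a primitive of the closed form $\sqrt{-1}\,(\Phi+\Phi^*)$. The differences $c(\gamma)=H(\gamma z)-\rho(\gamma)H(z)\rho(\gamma)^{-1}$ are independent of $z$ and define a vector $c\in T_\rho R$. The function $\dot\phi=H\phi$ satisfies \eqref{eq:tan}, vanishes on $Z$, and has $\db\dot\phi=\sqrt{-1}\,\Phi^*\phi$. For this choice \eqref{eq:functional} gives
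\[
0=\sqrt{-1}\int_X\tr(\Phi\wedge\Phi^*),
\]
so $\Phi=0$. Thus $\phi\psi$ is a scalar matrix of rank at most one, and hence is zero. It follows that $\psi=0$, and then that every $v_p=0$.
\end{proof}

\begin{prop}\label{prop:mfd}
The space $\NN$ is a closed smooth manifold of dimension $2N$, and $\RR$ is smooth. The subset $\NN\setminus\NN^\circ$ is closed and has measure zero.
\end{prop}

\begin{proof}
By Lemma \ref{lem:trans}, \eqref{eq:index} and the implicit function theorem, $\mathcal P$ is a manifold of dimension $2N+5$. By Cauchy's formula, it carries the topology of locally uniform convergence, and $\phi(z)$ and $W(\phi)$ depend smoothly on the pair.

Fix a relatively compact open set $\Omega\subset\Xt$ that projects onto $X$. Since $|\phi(\gamma z)|=|j(\gamma,z)|\,|\phi(z)|$, the pairs with $\int_\Omega|\phi|^2=1$ are locally uniformly bounded on $\Xt$. By Montel's theorem they form a compact hypersurface in $\mathcal P$. Its quotient by the free action of $\mathrm U(2)$ is $\NN$, which is therefore a closed manifold of dimension $2N$.

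Lemma \ref{lem:trans} also says that $0$ is a regular value of the evaluation map $\mathcal P\times\Xt\to\C^2$. The zero set of this map has dimension $\dim\mathcal P-2$, so its projection to $\mathcal P$ has measure zero. This projection is the preimage of $\NN\setminus\NN^\circ$, and it is closed because $X$ is compact.
\end{proof}

It remains to see that pairs exist. We start from one explicit metric, obtained by applying the construction of reducible metrics in \cite{CWWX} on a double cover; compare \cite{SCLX}.

\begin{lem}\label{lem:exist}
If $d\ge3$ and $p\in X$, then there is a pair for $M$ with $\phi(p)=0$.
\end{lem}

\begin{proof}
Let $Y\to X$ be a connected unramified double cover, with involution $\tau$, and let $y\in Y$. Let $u$ be harmonic on $Y\setminus\{y,\tau y\}$, with singularities $\log|z|$ at $y$ and $-\log|z|$ at $\tau y$. The sum $u+u\circ\tau$ is harmonic on $Y$, so after adding a constant we have $u\circ\tau=-u$. Locally $u=\log|f|$ with $f$ meromorphic, and
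\[
f^*\dd s_0^2=\frac{4|\partial u|^2}{\cosh^2u}
\]
is a $\tau$-invariant cone spherical metric on $Y$. It represents the zero divisor of $\partial u$, which has degree $2g_Y=4g-2$. So it descends to a metric on $X$ representing a divisor of degree $2g-1$. By Lemma \ref{lem:dict}, some line bundle $M_0$ of degree one, with factor $j_0$, has a pair.

Now replace $j_0$ by $\chi j_0$, where $\chi$ runs over the connected torus $\operatorname{Hom}(\pi_1(X),\mathrm U(1))$. The factors $(\chi j_0)^2$ give all line bundles of degree one. The set of $\chi$ for which a pair exists is closed by Montel's theorem, as above. It is open by Lemma \ref{lem:trans} and the implicit function theorem with parameter $\chi$. Hence every line bundle of degree one has a pair.

Finally write $d=2k+1$. Take a pair for $M(-2kp)$ and multiply its section by the section of $\OO_X(kp)$ with divisor $kp$.
\end{proof}

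\section{Proof of Theorem \ref{thm:irr}}

Put $M=K_X^{-1}\otimes\OO_X(D)$. Its degree $d$ is odd and at least $3$. Thus $\RR$ maps $\NN$ to $|D|\cong\PP^N$, and $N=d+g-2>g$.

\begin{prop}\label{prop:even}
Every regular value of $\RR$ has an even number of preimages.
\end{prop}

\begin{proof}
Let $h\in H^2(\PP^N;\Z/2)$ be the reduction of $c_1(\OO(-1))$, and let $w=\RR^*h$. Since $h^N$ is the generator of the top cohomology of $\PP^N$, the degree of $\RR$ modulo two is $\langle w^N,[\NN]\rangle$. It is enough to show that $w^g=0$.

Let $\NN_i\subset\NN$ be the open set where $\rho(a_i)$ and $\rho(b_i)$ do not commute. By \eqref{eq:noncomm}, the sets $\NN_1,\dots,\NN_g$ cover $\NN$. Each point of $\NN_i$ has a representative $(\rho,\phi)$ with
\[
\rho(a_i)=\begin{pmatrix}\alpha&0\\0&\bar\alpha\end{pmatrix},\quad\operatorname{Im}\alpha>0,\qquad
\rho(b_i)=\begin{pmatrix}\beta&t\\-t&\bar\beta\end{pmatrix},\quad t>0.
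\]
This representative is unique up to multiplying $\phi$ by a scalar, and locally it can be chosen continuously. So the lines $\C\phi$ form a complex line bundle $\mathcal L_i$ on $\NN_i$. Because $W(\lambda\phi)=\lambda^2W(\phi)$, the rule $\phi\otimes\phi\mapsto W(\phi)$ defines an isomorphism
\[
\mathcal L_i^{\otimes2}\cong\RR^*\OO(-1)|_{\NN_i}.
\]
Hence $w$ vanishes on $\NN_i$, and so it lifts to $H^2(\NN,\NN_i;\Z/2)$. The cup product of these $g$ lifts lies in $H^{2g}(\NN,\NN_1\cup\dots\cup\NN_g;\Z/2)=0$. Therefore $w^g=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irr}]
By Sard's theorem and Proposition \ref{prop:mfd}, almost every $D'\in|D|$ is a regular value of $\RR$ and lies outside $\RR(\NN\setminus\NN^\circ)$. By Proposition \ref{prop:even} and Lemma \ref{lem:dict}, such a $D'$ is represented by a finite and even number of metrics. This is the second assertion.

Apply Lemma \ref{lem:exist} with $p\notin\supp D$. The resulting Wronskian vanishes at $p$, so $\RR^{-1}(D)\ne\NN$. As $\NN^\circ$ is open and dense, the open set $U=\NN^\circ\setminus\RR^{-1}(D)$ is nonempty. Suppose that $\RR$ were injective on $U$. By invariance of domain, $\RR(U)$ would be a nonempty open set of divisors, each represented by exactly one metric. This contradicts the second assertion. So two points of $U$ have the same image $D'\ne D$. By Lemma \ref{lem:dict} they give two distinct irreducible metrics representing $D'$.
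\end{proof}

\section{Effective divisors represented by reducible metrics}

Both remaining theorems can be read off from the developing map.

\subsection{Developing maps with prescribed poles}

For a character $\chi\colon\pi_1(X)\to\mathrm U(1)$, let $J_\chi$ be the associated flat line bundle. Every line bundle of degree zero is of this form. For an effective divisor $P\ne0$, identify $V=H^0(X,J_\chi(P))$ with the space of meromorphic functions $f$ on $\Xt$ that satisfy $f\circ\gamma=\chi(\gamma)f$ and have poles bounded by $P$. Let $V^\circ\subset V$ consist of those with polar divisor exactly $P$. Each $f\in V^\circ$ develops a reducible metric, which is trivial exactly when $\chi=1$. This metric represents
\begin{equation}\label{eq:Df}
D_f=\Div(\dd f)+2P\in|K_X\otimes J_\chi(2P)|,
\end{equation}
since a pole of order $n$ contributes $-(n+1)+2n=n-1$. In particular $\deg P=\frac12\deg D_f-g+1$. By definition, every reducible metric representing an effective divisor arises in this way.

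These metrics come in the families described in \cite{UY}. If $\chi\ne1$, the functions $tf$ with $t>0$ develop nontrivial reducible metrics representing $D_f$. If $\chi=1$, the functions $A\circ f$, with $A$ in the three-dimensional space $\PSU\backslash\mathrm{PSL}(2,\C)$, develop trivial ones. Within each family the metrics are distinct, because a metric determines its developing map up to $\PSU$.

\begin{proof}[Proof of Theorem \ref{thm:red}]
Put $k=\frac12\deg D-g+1\ge2g$. The class of $2P$ is not constant as $P$ varies among effective divisors of degree $k$, because $g>0$. So we can choose $P$ such that $J_\chi=K_X^{-1}\otimes\OO_X(D-2P)$ is nontrivial. The bundle $J_\chi(P)$ has degree at least $2g$ and hence no base points. Thus $V^\circ\ne\emptyset$, and \eqref{eq:Df} gives a member of $|D|$ represented by a nontrivial reducible metric.

Now let $D'=D_{f_0}\in|D|$ be represented by any reducible metric, with data $\chi$, $P$ and $f_0\in V^\circ$. As in the rank estimate of \cite[\S5.2]{FSX}, we keep the poles fixed. By \eqref{eq:Df}, the map $f\mapsto D_f$ is then the projectivization of the linear map
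\[
\dd\colon V\to H^0(X,K_X\otimes J_\chi(2P))\cong H^0(X,\OO_X(D)).
\]
Its kernel consists of the constants in $V$, so it is $0$ if $\chi\ne1$ and $\C$ if $\chi=1$. The set $V\setminus V^\circ$ is the union of the hyperplanes $H^0(X,J_\chi(P-p))$ for $p\in\supp P$, and each of them contains the kernel. Hence $\{D_f:f\in V^\circ\}$ is the complement of finitely many hyperplanes in the projective space $\PP(\dd V)\subset|D|$. It contains $D'$, and it is an arcwise connected Borel set of Hausdorff dimension $2\dim_\C\PP(\dd V)$.

By Riemann--Roch, $\dim V\ge k-g+1$. So the Hausdorff dimension is at least $2(k-g)=\deg D-4g+2$ if $\chi\ne1$, and at least $2(k-g-1)=\deg D-4g$ if $\chi=1$. A member of the set determines $\dd f$ up to a scalar, and so singles out one of the families described above.
\end{proof}

\subsection{Divisors of degree two on an elliptic curve}

Write $X=\C/\Lambda$, with the origin chosen so that $D\sim2[0]$. Let $\wp,\zeta,\sigma$ be the Weierstrass functions. Extend the quasi-periods $\eta(\lambda)=\zeta(z+\lambda)-\zeta(z)$, $\lambda\in\Lambda$, to a real linear map $\eta\colon\C\to\C$. By Legendre's relation, $\eta(z)=\mu z+\nu\bar z$ with $\mu\in\C$ and $\nu>0$. Formula \eqref{eq:hitchin} below is Hitchin's formula \cite{Hit}. Its link with these metrics, and the use of anti-holomorphic fixed point equations, are found in \cite{BE,CFL}, where much finer counts are obtained.

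\begin{proof}[Proof of Theorem \ref{thm:ell}]
Let $f$ develop a reducible metric with $D_f\in|D|$ and have monodromy in $\mathrm U(1)$. By \eqref{eq:Df}, on $X$ it has one simple pole $p$, and hence one simple zero $p'\ne p$. Its monodromy is nontrivial, since no elliptic function has degree one. The form $\dd f/f$ has divisor $D_f-[p]-[p']$. Hence $p'=-p$ and $p\notin\frac12\Lambda$. By the maximum principle, $p$ determines $f$ up to a constant factor.

Conversely, for $p\in\C\setminus\frac12\Lambda$ the function
\[
f_p(z)=e^{-2\eta(p)z}\,\frac{\sigma(z+p)}{\sigma(z-p)}
\]
has multipliers $e^{2\nu(\bar\lambda p-\lambda\bar p)}\in\mathrm U(1)$. Its metric represents the zero divisor of
\begin{equation}\label{eq:logder}
f_p'/f_p=\zeta(p+z)+\zeta(p-z)-2\eta(p).
\end{equation}
By the addition formula for $\zeta$, this divisor is the fibre of $\wp$ over
\begin{equation}\label{eq:hitchin}
F(p)=\wp(p)+\frac{\wp'(p)}{2(\zeta(p)-\eta(p))}\in\PP^1.
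\end{equation}
The fibres of $\wp$ are the members of $|D|$. So the set in the theorem is the image of the smooth map $F\colon\C\setminus\frac12\Lambda\to\PP^1$. It is arcwise connected and a countable union of compact sets, hence Borel.

Suppose that it has empty interior. Then $F$ has rank less than two everywhere, so by the constant rank theorem $F$ takes a constant value $\wp(b)$ on some arc. By \eqref{eq:logder}, on this arc
\[
\bar p=S(p),\qquad\text{where}\quad S(p)=\frac{\zeta(p+b)+\zeta(p-b)-2\mu p}{2\nu}
\]
is meromorphic on $\C$. Put $S^*(z)=\overline{S(\bar z)}$. Then $S^*(S(p))=p$ on the arc, and by the identity theorem this holds at every $p$ that is not a pole of $S$. So $S$ is injective away from its poles. But $S$ has infinitely many poles, and it takes all large values near each of them. This is a contradiction.
\end{proof}

\section{Discussion}

The parity statement in Theorem \ref{thm:irr} allows the number of metrics to be zero. The existence theorem of \cite{BDM}, recalled in the introduction and not used above, excludes this. The two results together show that if $\deg D$ is odd and greater than $2g$, then \emph{almost every} member of $|D|$ is represented by at least two irreducible metrics.

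The hypothesis $\deg D>2g$ matches the covering argument. In the next lower odd degree, $2g-1$, we have $N=g-1$, and the relation $w^g=0$ says nothing about the degree of $\RR$. In the range of Theorem \ref{thm:irr}, the exceptional set remains to be understood.

\begin{ques}
Let $\deg D$ be odd and greater than $2g$. Which members of $|D|$ are represented by exactly one cone spherical metric?
\end{ques}

\end{document}
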